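\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Fpb}{\overline{\mathbf{F}}_p}
\newcommand{\Qnr}{\widehat{\mathbf{Q}_p^{\mathrm{nr}}}}
\newcommand{\Znr}{\widehat{\mathbf{Z}_p^{\mathrm{nr}}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Bmax}{\mathbf{B}_{\mathrm{max}}^{+}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}^{+}}
\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Rt}{\widetilde{R}}
\newcommand{\Lt}{\widetilde{L}}
\newcommand{\cOt}{\widetilde{\cO}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\htimes}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
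\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Exponential maps, bounded functions and $\varepsilon$-isomorphisms in families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11R23. Secondary: 11F80, 11S40.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bellovin and Venjakob \cite{BV} that the local $\varepsilon$-isomorphisms of Loeffler, Venjakob and Zerbes \cite{LVZ} interpolate in crystalline families of $G_{\Qp}$-representations over normal rings. No Wach modules or regulator maps in families are needed, and the Cohen--Macaulay hypothesis is removed. The main ingredient is that, after a large Tate twist, the standard trivialization is a determinant of the Bloch--Kato exponential and therefore varies analytically. An elementary duality argument shows that these twists already control the integral isomorphism over the Iwasawa algebra.
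\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Local $\varepsilon$-factors enter the functional equation of the $L$-function of a motive. Kato, and in greater generality Fukaya and Kato \cite[\S 3]{FK}, have conjectured that they have a counterpart for $p$-adic families of Galois representations, which plays the same role for $\zeta$-isomorphisms and $p$-adic $L$-functions. At the prime $p$, the conjecture predicts an integral trivialization of the determinant of Galois cohomology, compatible with base change. For a de Rham representation it should be the \emph{standard trivialization}, which is built from the Bloch--Kato exponential and the classical local constants.

The conjecture is known in rank one by work of Kato (see \cite{Ven}). For a lattice in a crystalline representation, Benois and Berger \cite{BB} treated the cyclotomic tower, and Loeffler, Venjakob and Zerbes \cite{LVZ} treated all abelian $p$-adic Lie extensions of $\Qp$. Nakamura \cite{Nak} constructed $\varepsilon$-isomorphisms for trianguline $(\varphi,\Gamma)$-modules over affinoid algebras. The introduction of \cite{IN} surveys these results and those in rank two.

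This article concerns the main theorem of Bellovin and Venjakob \cite[\S 7.3]{BV}. Let $K$ be an unramified extension of $\Qp$, let $K_\infty=K(\mu_{p^\infty})$ and $G=\Gal(K_\infty/\Qp)$. Let $M$ be a crystalline family of $G_{\Qp}$-representations over a complete local noetherian $\Zp$-algebra $R$ with finite residue field. The theorem provides an isomorphism
\[
\varepsilon_{\Lambda_R(G),\xi}(M):\Det_{\Lambda_{\Rt}(G)}(0)\xrightarrow{\ \sim\ }
\Lambda_{\Rt}(G)\otimes_{\Lambda_R(G)}\left\{\Det_{\Lambda_R(G)}R\Gamma_{\Iw}(K_\infty,M)\cdot\Det_{\Lambda_R(G)}\bigl(\Lambda_R(G)\otimes_RM\bigr)\right\}
\]
which specializes to the isomorphism of \cite{LVZ} along every homomorphism $R\to\cO_L$, with $L/\Qp$ finite. The hypotheses in \cite[\S 7]{BV} are that $R$ is $\Zp$-flat, normal and Cohen--Macaulay, and that the ring of functions on its rigid generic fibre is a domain. We prove the theorem for every $\Zp$-flat reduced $R$ which is integrally closed in $R[1/p]$, and so in particular for every $\Zp$-flat normal $R$ (see Theorem \ref{thm:main}).

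The proof in \cite{BV} repeats the construction of \cite{LVZ} over $R$. This requires a moduli space of Wach lattices, a description of Iwasawa cohomology by the resulting Wach modules, a regulator map in families, and a descent of its determinant from the distribution algebra. We need none of these, because the required isomorphism is already prescribed at each point $x$ of the generic fibre. In a basis it is a collection of measures $f_x$ on $G$, and one only has to see that they come from a single measure over $\Rt$. We do this in two steps.
\begin{enumerate}
\item If a character $\eta$ of $G$ shifts all Hodge--Tate weights to $\geq 2$, then $\eta(f_x)$ is given by an explicit formula, and it is an analytic function of $x$ (Proposition \ref{prop:analytic}).
\item This function is bounded by $1$, so it is integral over the whole family. Hence every continuous linear relation satisfied by the values of the elements of $R$ is satisfied by the $\eta(f_x)$, and by density of such $\eta$ it is satisfied by the $f_x$. These relations cut out $R$ (Proposition \ref{prop:interpolation}).
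\end{enumerate}
Exceptional characters and the support of $\rH^2_{\Iw}$ never appear, which is why the Cohen--Macaulay condition is not needed.

Apart from classical facts, we quote four results: base change for Galois cohomology, the theorem of \cite{LVZ} for a single lattice, the theorem of Berger and Colmez on $\Dcris$ in affinoid families, and de Jong's theorem on bounded functions. Versions of all four are also inputs to \cite{BV}, and we use no result of \cite{BV}. The idea of combining pointwise integrality with de Jong's theorem is taken from there. The exponential map in a family is obtained by Bloch and Kato's own construction \cite{BK}; compare its use for Coleman families in \cite{NO}. The duality argument in step (2) is in the spirit of Katz's abstract Kummer congruences \cite[\S 4.0]{Katz}.

In section \ref{sec:cohomology} we recall the standard trivialization and the theorem of \cite{LVZ}. Steps (1) and (2) are carried out in sections \ref{sec:families} and \ref{sec:fibre}, and they are combined in section \ref{sec:construction}. In section \ref{sec:deformation} we deduce congruences between $\varepsilon$-isomorphisms, with no assumption on the singularities of crystalline deformation rings.

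\section*{Notation and Conventions}

The prime $p$ is odd, and unadorned tensor products are over $\Zp$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$. We fix a compatible system $\xi$ of primitive $p$-power roots of unity and put $t=\log[\xi]$. The letters $L$ and $E$ denote finite extensions of $\Qp$.

For a profinite $\Zp$-module $B$ we put $\widetilde B=\varprojlim\, \Znr\otimes(B/B')$, where $B'$ runs over the open submodules, and we put $\Lt=\Qnr\otimes L$. Fix $w_1,w_2,\ldots\in\Znr$ lifting an $\mathbf{F}_p$-basis of $\Fpb$. Every element of $\widetilde B$ or $\Lt$ is uniquely of the form
\[
\sum_i w_i\otimes b_i\qquad\text{with } b_i\to0 \text{ in } B \text{ or } L,
\]
and all such sums occur. We call the $b_i$ its \emph{coordinates}. The coordinate maps $\Qnr\to\Qp$ are denoted by $\lambda_i$.

We write $G=U\times\Gamma$ with $U=\Gal(K/\Qp)$ and $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)$. Until Remark \ref{rem:allK} we assume that the prime-to-$p$ part of $U$ is finite, so that $G$ is a $p$-adic Lie group. For a profinite $\Zp$-algebra $B$ we put $\Lambda_B(G)=\varprojlim B[G/G']$, where $G'$ runs over the open subgroups, and $\Lambda_{\widetilde B}(G)=\widetilde{\Lambda_B(G)}$. A continuous character $\eta:G\to\cO_E^\times$ extends to a continuous $B$-algebra homomorphism $\eta:\Lambda_B(G)\to\cO_E\otimes B$.

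Determinants are graded line bundles in the sense of Knudsen and Mumford. Over commutative semi-local rings such as $\Lambda_R(G)$ and $\Lambda_{\Rt}(G)$ they agree with those of \cite{FK}. An isomorphism from $\Det(0)$ to a line of degree $0$ is the same as a basis of that line.

\section{Galois cohomology}\label{sec:cohomology}

Let $S$ be either a $\Qp$-affinoid algebra or a finite product of complete local noetherian $\Zp$-algebras with finite residue fields. Let $N$ be a finite free $S$-module with a continuous $S$-linear action of $G_{\Qp}$.

\begin{theorem}[{\cite[Proposition 1.6.5]{FK}, \cite[\S 1]{Pot}}]\label{thm:basechange}
The complex $R\Gamma(\Qp,N)$ of continuous cochains is perfect over $S$. For a continuous homomorphism $S\to S'$ between rings of either kind, the natural map $S'\otimes^{\mathbf L}_SR\Gamma(\Qp,N)\to R\Gamma(\Qp,S'\otimes_SN)$ is an isomorphism.
\end{theorem}

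Thus the line
\[
\Delta_S(N):=\Det_SR\Gamma(\Qp,N)\cdot\Det_SN
\]
commutes with base change. It has degree $0$ by the Euler characteristic formula. If the cohomology is a projective module $H$ concentrated in degree $1$, then $\Delta_S(N)=\Hom_S(\det H,\det N)$.

For a de Rham representation $V$ over $L$, the standard trivialization of \cite[\S 3.3]{FK} is a basis $\varepsilon_{L,\xi}(V)$ of $\Lt\otimes_L\Delta_L(V)$. We need its description only in the following case.

\begin{lemma}\label{lem:exp}
Let $V$ be crystalline of dimension $d$ over $L$, with Hodge--Tate weights $n_1,\dots,n_d\geq2$, and let $D=\Dcris(V)$. Then $1-\varphi$ and $1-p^{-1}\varphi^{-1}$ are invertible on $D$, the cohomology of $V$ is concentrated in degree $1$, and $\exp:D\to\rH^1(\Qp,V)$ is bijective.
\end{lemma}

\begin{proof}
The filtration of $D$ jumps at the $-n_k$. So $\Fil^0D=0$, and by weak admissibility every non-zero quotient $\varphi$-module of $D$ has average slope $\leq-2$. In particular neither $1$ nor $p^{-1}$ is an eigenvalue of $\varphi$. Neither $V$ nor $V^*(1)$ has the weight $0$, so $\rH^0$ vanishes, and so does $\rH^2$ by Tate duality. Hence $\rH^1$ has dimension $d$. Finally, the kernel of $\exp$ is the image of $D^{\varphi=1}=0$.
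\end{proof}

In this situation put $m=n_1+\dots+n_d$ and let $v_1,\dots,v_d$ be a basis of $D$. Since $\det V$ is an unramified twist of $\chi^m$, the element $t^m\,v_1\wedge\dots\wedge v_d$ lies in $\Lt\otimes_L\det V$. The $\varepsilon$-constant of a crystalline representation is $1$, and the definition of the standard trivialization reduces to
\begin{equation}\label{f:standard}
\varepsilon_{L,\xi}(V):\ \exp(v_1)\wedge\dots\wedge\exp(v_d)\longmapsto
\frac{\pm1}{\prod_k(n_k-1)!}\cdot\frac{\det(1-\varphi\mid D)}{\det(1-p^{-1}\varphi^{-1}\mid D)}\cdot t^m\,v_1\wedge\dots\wedge v_d ;
\end{equation}
see \cite[\S 2.4 and Proposition 2.5.2]{LVZ}. The sign depends only on $d$ and on the conventions for determinants, and it plays no role below.

For a representation $M$ over a complete local ring $R$ as in the introduction, let $\TT(M)=\Lambda_R(G)\otimes_RM$, where $g\in G_{\Qp}$ acts by $\lambda\otimes v\mapsto\lambda\bar g^{-1}\otimes gv$. Then $R\Gamma_{\Iw}(K_\infty,M)=R\Gamma(\Qp,\TT(M))$, and the base change of $\TT(M)$ along a character $\eta$ of $G$ is the twist $M(\eta^{-1})$.

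\begin{theorem}[{\cite[\S 4, Proposition 4.6.4]{LVZ}}]\label{thm:LVZ}
Let $T$ be a Galois-stable $\cO_L$-lattice in a crystalline representation over $L$. There is a basis $\varepsilon_{\Lambda_{\cO_L}(G),\xi}(T)$ of
\[
\Lambda_{\cOt_L}(G)\otimes_{\Lambda_{\cO_L}(G)}\Delta_{\Lambda_{\cO_L}(G)}(\TT(T))
\]
with the following property. For every finite extension $L'/L$ and every de Rham character $\eta:G\to L'^\times$, its base change along $\eta:\Lambda_{\cO_L}(G)\to L'$ is $\varepsilon_{L',\xi}\bigl((L'\otimes_{\cO_L}T)(\eta^{-1})\bigr)$.
\end{theorem}

For an integer $j_0$, let $\Sigma(j_0)$ be the set of characters $\mu\chi^{-j}$ of $G$, where $j\geq j_0$ and $\mu$ is a character of $U$ of finite order. These characters are crystalline.

\begin{lemma}\label{lem:density}
If $\nu\in\Lambda_{\cO_L}(G)$ satisfies $\eta(\nu)=0$ for all $\eta\in\Sigma(j_0)$, then $\nu=0$.
\end{lemma}

\begin{proof}
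Fix $\mu$. Over a ring of integers containing the values of $\mu$, the Iwasawa algebra of $\Gamma$ is a product of $p-1$ power series rings in one variable. The characters $\chi^{-j}$ give infinitely many zeros of each component of $\mu(\nu)$, so $\mu(\nu)=0$ by Weierstrass preparation. As $\mu$ varies, this shows that $\nu$ vanishes in $\Lambda_{\cO_L}(\Gamma)[U/U']$ for every open subgroup $U'\subset U$.
\end{proof}

Applying the lemma to coordinates, we see that the property in Theorem \ref{thm:LVZ} determines the basis. In particular, this basis is compatible with enlarging $L$ and with shrinking $K$.

\section{Families of crystalline representations}\label{sec:families}

Let $A$ be a reduced $\Qp$-affinoid algebra, and let $V$ be a free $A$-module of rank $d$ with a continuous $A$-linear action of $G_{\Qp}$. For $y\in\Sp A$ we write $L_y$ for the residue field and $V_y=L_y\otimes_AV$. We put $\Dcris(V)=\bigcup_{h\geq 0}(t^{-h}\Bmax\htimes V)^{G_{\Qp}}$.

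\begin{theorem}[{Berger--Colmez \cite{BC}; see \cite[Theorems 1.1.3 and 1.1.4]{Bel}}]\label{thm:BC}
Suppose that every $V_y$ is crystalline, with Hodge--Tate weights in a fixed bounded interval. Then $\Dcris(V)$ is a projective $A$-module of rank $d$, and its formation commutes with affinoid base change, in particular with $A\to L_y$.
\end{theorem}

Under these hypotheses the Hodge--Tate weights are constant on each connected component of $\Sp A$. Indeed, the coefficients of the Sen polynomial lie in $A$ by \cite{Sen}, and they take only finitely many values.

We shall also use the fundamental exact sequence in its bounded form
\begin{equation}\label{f:fundamental}
0\to\Qp\to(t^{-h}\Bmax)^{\varphi=1}\to t^{-h}\BdR/\BdR\to0\qquad(h\geq1);
\end{equation}
see \cite[Th\'eor\`eme 6.4.1]{FF}. It is a sequence of $\Qp$-Banach spaces with continuous Galois action. After tensoring with a crystalline representation, its boundary map is the Bloch--Kato exponential for $h$ large.

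\begin{proposition}\label{prop:analytic}
Suppose that every $V_y$ is crystalline, with Hodge--Tate weights in a fixed interval $[2,n]$. Let $z$ be a basis of $\Delta_A(V)$, and write $\varepsilon_{L_y,\xi}(V_y)=c(y)z_y$ with $c(y)\in\Lt_y$. Then for each $i$ there is an element of $A$ whose value at every $y$ is the $i$th coordinate of $c(y)$.
\end{proposition}

\begin{proof}
Functions on a reduced affinoid are determined by their values, so the statement is local on $\Sp A$. We may therefore assume that the weights are constant, with sum $m$, and that $D=\Dcris(V)$ has a basis $v_1,\dots,v_d$. Choose $h\geq n$ such that all $v_k$ lie in $t^{-h}\Bmax\htimes V$, and choose a basis $e$ of $\det V$. We examine the terms of \eqref{f:standard} in turn.

\emph{The exponential.} By Theorem \ref{thm:basechange} and Lemma \ref{lem:exp}, the complex $R\Gamma(\Qp,V)$ is perfect, and its derived fibre at every maximal ideal is concentrated in degree $1$, of dimension $d$. So it is a projective module $H$ of rank $d$ placed in degree $1$, and $L_y\otimes_AH=\rH^1(\Qp,V_y)$. Thus $z$ is an isomorphism $\det H\to\det V$.

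By the Hahn--Banach theorem, \eqref{f:fundamental} splits as a sequence of Banach spaces. Hence it remains exact after applying $-\htimes V$, and the surjection still has a continuous section. We obtain a boundary map in continuous cohomology
\[
\bigl((t^{-h}\BdR/\BdR)\htimes V\bigr)^{G_{\Qp}}\longrightarrow H,
\]
which is compatible with the maps $V\to V_y$. The image $\kappa_k\in H$ of $v_k$ therefore specializes to $\exp(v_{k,y})$ at every $y$. Write $z(\kappa_1\wedge\dots\wedge\kappa_d)=\alpha e$ with $\alpha\in A$. By Lemma \ref{lem:exp} the function $\alpha$ vanishes nowhere, so it is a unit.

\emph{The Euler factors.} The operator $\varphi$ on $D$ is $A$-linear and invertible. By Lemma \ref{lem:exp} again, $\det(1-\varphi\mid D)$ and $\det(1-p^{-1}\varphi^{-1}\mid D)$ are units of $A$. Consequently \eqref{f:standard} gives
\[
c(y)=u(y)\,\omega(y),
\]
where $u\in A^\times$ and where $\omega(y)\in\Lt_y$ is defined by $t^m\,v_{1,y}\wedge\dots\wedge v_{d,y}=\omega(y)e_y$.

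\emph{The period.} Write $t^{hd}\,v_1\wedge\dots\wedge v_d=\beta e$ with $\beta\in\Bmax\htimes A$. Then $\beta(y)=t^{hd-m}\omega(y)$ for all $y$. Now $\Bmax$ is a Banach space over the discretely valued field $\Qnr$. By Hahn--Banach \cite[\S 9]{Sch} there is a continuous $\Qnr$-linear form $\pi:\Bmax\to\Qnr$ with $\pi(t^{hd-m})=1$. The element $\beta_i=((\lambda_i\circ\pi)\htimes1)(\beta)$ lies in $A$, and its value at $y$ is the $i$th coordinate of $\omega(y)$. So $u\beta_i$ is the required element.
\end{proof}

\section{Generic fibre}\label{sec:fibre}

In this section and the next, $R$ is a complete local noetherian $\Zp$-algebra with finite residue field such that
\begin{equation}\label{f:hyp}
\text{$R$ is $\Zp$-flat, reduced, and integrally closed in $R[1/p]$.}\tag{$*$}
\end{equation}
Let $X=\Spf(R)^{\rig}$ be its generic fibre \cite[\S 7]{dJ}. This is a reduced rigid space, whose points are the maximal ideals of $R[1/p]$. For $x\in X$ let $L_x$ be the residue field and $\cO_x$ its ring of integers.

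\begin{theorem}[{\cite[Theorem 7.4.1]{dJ} for normal $R$, \cite[Theorem 2.1]{Mar} in general}]\label{thm:dJ}
The natural map identifies $R$ with the ring of those $g\in\cO(X)$ for which $|g(x)|\leq1$ for all $x\in X$.
\end{theorem}

Let $P=\prod_{x\in X}\cO_x$, with the product topology. Evaluation is a continuous injection $R\to P$ of compact rings, so we may regard $R$ as a closed subring of $P$. Let $R^\perp$ be the set of continuous $\Zp$-linear maps $\ell:P\to\Zp$ which vanish on $R$.

\begin{lemma}\label{lem:perp}
An element of $P$ which is killed by every $\ell\in R^\perp$ belongs to $R$.
\end{lemma}

\begin{proof}
If $g\in P$ and $pg\in R$, then $g$ is an analytic function on $X$ bounded by $1$, so $g\in R$ by Theorem \ref{thm:dJ}. Thus $P/R$ is a torsion-free abelian pro-$p$ group. Its Pontryagin dual is divisible, hence a direct sum of copies of $\Qp/\Zp$. Therefore $P/R$ is a product of copies of $\Zp$, and the projections onto the factors separate its points.
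\end{proof}

\begin{proposition}\label{prop:interpolation}
Let $g=(g_x)\in\Lambda_P(G)=\prod_x\Lambda_{\cO_x}(G)$, and let $j_0$ be an integer. Suppose that for each $\eta:G\to\cO_E^\times$ in $\Sigma(j_0)$ there is an element of $E\otimes\cO(X)$ whose value in $E\otimes L_x$ is $\eta(g_x)$ for all $x$. Then $g\in\Lambda_R(G)$.
\end{proposition}

\begin{proof}
Expand $\eta(g)\in\cO_E\otimes P$ in a $\Zp$-basis of $\cO_E$. The coefficients lie in $P$, and they are analytic functions by hypothesis. So $\eta(g)\in\cO_E\otimes R$ by Theorem \ref{thm:dJ}.

Let $\ell\in R^\perp$. Applying $\ell$ to the coefficients of $g$ in each $P[G/G']$, we obtain a measure $\ell(g)\in\Lambda_{\Zp}(G)$. By linearity and continuity,
\[
\eta(\ell(g))=(1\otimes\ell)(\eta(g))=0\qquad\text{for all }\eta\in\Sigma(j_0).
\]
Hence $\ell(g)=0$ by Lemma \ref{lem:density}. As this holds for all $\ell$, Lemma \ref{lem:perp} shows that the image of $g$ in each $P[G/G']$ lies in $R[G/G']$.
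\end{proof}

\section{Construction of the isomorphism}\label{sec:construction}

\subsection{Definition of the epsilon-isomorphism}

\begin{definition}
A \emph{crystalline family} over $R$ is a finite free $R$-module $M$ with a continuous $R$-linear action of $G_{\Qp}$ such that, for some integers $a\leq b$, every $L_x\otimes_RM$ is crystalline with Hodge--Tate weights in $[a,b]$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $R$ satisfy \eqref{f:hyp}, and let $M$ be a crystalline family over $R$. There is an isomorphism
\[
\varepsilon_{\Lambda_R(G),\xi}(M):\Det_{\Lambda_{\Rt}(G)}(0)\xrightarrow{\ \sim\ }
\Lambda_{\Rt}(G)\otimes_{\Lambda_R(G)}\left\{\Det_{\Lambda_R(G)}R\Gamma_{\Iw}(K_\infty,M)\cdot\Det_{\Lambda_R(G)}\TT(M)\right\}
\]
whose specialization along every $\Zp$-algebra homomorphism $R\to\cO_L$ is $\varepsilon_{\Lambda_{\cO_L}(G),\xi}(\cO_L\otimes_RM)$. It is the only isomorphism with these specializations, even after inverting $p$.
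\end{theorem}

\begin{proof}
Put $\Lambda=\Lambda_R(G)$. This ring is semi-local, so $\Delta_\Lambda(\TT(M))$ has a basis $z$. For $x\in X$ write
\[
\varepsilon_{\Lambda_{\cO_x}(G),\xi}(\cO_x\otimes_RM)=f_x\,z_x,\qquad f_x\in\Lambda_{\cOt_x}(G)^\times .
\]
Every homomorphism $R\to\cO_L$ factors through some $\cO_x$, and the bases of Theorem \ref{thm:LVZ} are compatible with enlarging the coefficient field. So it suffices to find a unit $f\in\widetilde\Lambda$ which specializes to every $f_x$. Let $f_{i,x}\in\Lambda_{\cO_x}(G)$ be the coordinates of $f_x$, and put $f_i=(f_{i,x})_x\in\Lambda_P(G)$.

\emph{Step 1: each $f_i$ lies in $\Lambda$.} Let $\eta:G\to\cO_E^\times$ belong to $\Sigma(2-a)$, and let $\Sp A\subset X$ be an affinoid open. The algebra $E\otimes A$ is reduced. The maps $R\to A$ and $\eta$ define a continuous homomorphism $\Lambda\to E\otimes A$. It carries $\TT(M)$ to
\[
V=\bigl((E\otimes A)\otimes_RM\bigr)(\eta^{-1}),
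\]
and it carries $z$ to a basis of $\Delta_{E\otimes A}(V)$. The fibres of $V$ are crystalline, with bounded weights which are all $\geq2$, so Proposition \ref{prop:analytic} applies.

The points $y$ of $\Sp(E\otimes A)$ above $x\in\Sp A$ correspond to the factors of $E\otimes L_x=\prod_yL_y$. By Theorem \ref{thm:LVZ}, the element $c(y)$ of Proposition \ref{prop:analytic} is the image of $f_x$ in $\Lt_y$ under $\eta$. Its $i$th coordinate is therefore the $y$-component of $\eta(f_{i,x})$. Hence $x\mapsto\eta(f_{i,x})$ is given by an element of $E\otimes A$. Since $X$ is reduced, these elements glue to an element of $E\otimes\cO(X)$. Proposition \ref{prop:interpolation} now gives $f_i\in\Lambda$.

\emph{Step 2: the sum converges.} For each $x$ we have $f_{i,x}\to0$, so $f_i\to0$ in $\Lambda_P(G)$. The map $\Lambda\to\Lambda_P(G)$ is a continuous injection of compact Hausdorff spaces, hence a homeomorphism onto its image. Thus $f_i\to0$ in $\Lambda$, and $f=\sum_iw_i\otimes f_i$ is an element of $\widetilde\Lambda$ which specializes to every $f_x$.

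\emph{Step 3: $f$ is a unit.} Let $G_p$ be the pro-$p$ Sylow subgroup of $G$, and let $k$ be the residue field of $R$. The quotient of $\Lambda$ by its radical is $k[G/G_p]$, so it suffices to show that $f$ becomes a unit in $\Fpb\otimes k[G/G_p]$. Choose any $x\in X$, and let $k_x$ be the residue field of $\cO_x$. Our algebra embeds in $\Fpb\otimes k_x[G/G_p]$, where $f$ becomes a unit because $f_x$ is one. So the image of $f$ is a non-zero-divisor in a finite-dimensional $\Fpb$-algebra, and hence a unit.

We set $\varepsilon_{\Lambda_R(G),\xi}(M)=fz$. For uniqueness, the map $\widetilde\Lambda\to\prod_x\Lambda_{\cOt_x}(G)$ is injective, as one sees on coordinates. The factors have no $p$-torsion, so $\widetilde\Lambda[1/p]\to\prod_x\bigl(\Lambda_{\cOt_x}(G)[1/p]\bigr)$ is injective as well.
\end{proof}

\begin{remark}\label{rem:allK}
The theorem extends to an arbitrary unramified extension $K$. In general, $\Lambda_R(G)$ is a product of local rings, each of which is a direct factor of $\Lambda_R(\overline G)$ for a $p$-adic Lie quotient $\overline G$ of the kind treated above. The isomorphisms for the various $\overline G$ are compatible by uniqueness, so they define the isomorphism for $G$ factor by factor.
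\end{remark}

\subsection{Properties of the epsilon-isomorphism}

\begin{corollary}
Let $R$ and $M$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $R\to R'$ is a local homomorphism and $R'$ also satisfies \eqref{f:hyp}, then the base change of $\varepsilon_{\Lambda_R(G),\xi}(M)$ is $\varepsilon_{\Lambda_{R'}(G),\xi}(R'\otimes_RM)$.
\item Let $\Lambda_R(G)\to E$ be a continuous homomorphism whose restriction to $G$ is a de Rham character. Then the base change of $\varepsilon_{\Lambda_R(G),\xi}(M)$ is the standard trivialization of $E\otimes_{\Lambda_R(G)}\TT(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), both sides have the same specializations. In (2), the homomorphism factors through $\Lambda_{\cO_E}(G)$, and we apply Theorem \ref{thm:LVZ}.
\end{proof}

In the same way, an identity between $\varepsilon$-isomorphisms over $R$ can be checked at the points of $X$. So the compatibilities with short exact sequences, twists, change of $\xi$, Frobenius and duality in \cite[\S 4]{LVZ} hold over $R$. By the uniqueness statement, our isomorphism also coincides with the one defined through the regulator map in \cite[\S 7]{BV}, before and after inverting $p$.

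\section{Application to deformation rings}\label{sec:deformation}

Let $\cO=\cO_L$, with uniformizer $\varpi$, and fix a continuous representation $\bar\rho:G_{\Qp}\to\mathrm{GL}_d(\cO/\varpi)$ and integers $a\leq b$. Let $R$ be the reduced $\Zp$-flat quotient of the framed deformation ring of $\bar\rho$ whose points in characteristic $0$ are the crystalline lifts with Hodge--Tate weights in $[a,b]$; see \cite{Kis}. The integral closure $R^+$ of $R$ in $R[1/p]$ is finite over $R$, so $p^sR^+\subset R$ for some $s\geq0$.

When $R$ is normal we can take $s=0$. When it is moreover Cohen--Macaulay, the following statement is the congruence proved in \cite[\S 8]{BV}.

\begin{proposition}
Let $T_1$ and $T_2$ be crystalline lifts of $\bar\rho$ to $\mathrm{GL}_d(\cO)$ with weights in $[a,b]$, and suppose that they are congruent modulo $p^s\varpi^n$ for some $n\geq1$. Then $\varepsilon_{\Lambda_\cO(G),\xi}(T_1)$ and $\varepsilon_{\Lambda_\cO(G),\xi}(T_2)$ agree modulo $\varpi^n$.
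\end{proposition}

\begin{proof}
Let $M$ be the universal lift over $R$, and let $z$ be a basis of $\Delta_{\Lambda_R(G)}(\TT(M))$. The lifts $T_1,T_2$ correspond to homomorphisms $x_1,x_2:R\to\cO$, which are congruent modulo $p^s\varpi^n$ and which extend to $R^+$. The ring $R^+$ is a finite product of complete local rings satisfying \eqref{f:hyp}. Theorem \ref{thm:main} therefore gives $f\in\Lambda_{\widetilde{R^+}}(G)$ with $\varepsilon_{\Lambda_\cO(G),\xi}(T_k)=x_k(f)\,z_{x_k}$ for $k=1,2$.

Since $p^sf\in\Lambda_{\Rt}(G)$, we have $p^sx_1(f)\equiv p^sx_2(f)$ modulo $p^s\varpi^n$, and hence $x_1(f)\equiv x_2(f)$ modulo $\varpi^n$. Finally, $z_{x_1}$ and $z_{x_2}$ agree modulo $\varpi^n$, because both reduce to the base change of $z$ along the same map $R\to\cO/\varpi^n$.
\end{proof}

\end{document}
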